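\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\bf Remark}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short proof of the Wolff potential estimates\\ for singular quasi-linear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the pointwise estimates of Liskevich and Skrypnik for parabolic equations of $p$-Laplace type with measure data, $\frac{2n}{n+1}<p<2$. The proof rests on a differential inequality in time for the mass of a truncation of the solution. It also removes the additive term $R^2$ from the estimates.
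\end{abstract}

\section{Introduction and main results}

The purpose of this note is to simplify the proof of a theorem of Liskevich and Skrypnik \cite{LS}, which bounds solutions of singular parabolic equations by the Wolff potential of the right hand side. Bounds of this kind originate in the work of Kilpel\"ainen and Mal\'y \cite{KM} on elliptic equations of $p$-Laplace type; see Labutin \cite{Lab} and Trudinger and Wang \cite{TW} for other elliptic operators.

Parabolic counterparts are due to Duzaar and Mingione \cite{DM} for $p=2$, and to Liskevich, Skrypnik and Sobol \cite{LSS1,LSS2} for $p>2$. Singular equations of porous medium type were treated by B\"ogelein, Duzaar and Gianazza \cite{BDG}. For the singular equations considered here we know of no proof other than that in \cite{LS}.

Throughout, $\Omega\subset\R^n$ is a domain, $T>0$, and $\mu$ is a non-negative Radon measure on $\Omega$, extended by zero to $\R^n$. We assume that
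\[
\frac{2n}{n+1}<p<2,\qquad\text{so that}\quad \beta:=p+n(p-2)>0,
\]
and study the equation
\begin{equation}\label{eq}
u_t-\dv\A(x,t,u,\nabla u)=\mu\quad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where, for some constants $c_1,c_2>0$,
\begin{equation}\label{structure}
\A(x,t,u,\zeta)\cdot\zeta\ge c_1|\zeta|^p,\qquad |\A(x,t,u,\zeta)|\le c_2|\zeta|^{p-1}.
\end{equation}

A function $u\in C([0,T];L^2_{\rm loc}(\Omega))\cap L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(\Omega))$ is a \emph{weak subsolution} of \eqref{eq} if $\A(x,t,u,\nabla u)$ is measurable and
\[
\iint_{\Omega_T}\big\{-u\varphi_t+\A(x,t,u,\nabla u)\cdot\nabla\varphi\big\}\,dx\,dt\le\int_0^T\!\!\int_\Omega\varphi\,d\mu\,dt
\quad\text{for all }0\le\varphi\in C_0^\infty(\Omega_T).
\]
It is a \emph{weak solution} if equality holds. This includes all weak solutions in the sense of \cite{LS}. We assign point values to $u$ by
\begin{equation}\label{value}
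u(x_0,t_0)=\limsup_{\rho\to0}\frac1{|B_\rho|}\int_{B_\rho(x_0)}u(x,t_0)\,dx .
\end{equation}
By the theorems of Lebesgue and Fubini, this changes $u$ only on a null set.

The truncated Wolff potential of $\mu$ is
\[
W^\mu_p(x_0,R)=\int_0^R w(\rho)\,\frac{d\rho}\rho,\qquad
w(\rho)=\left(\frac{\mu(B_\rho(x_0))}{\rho^{n-p}}\right)^{\frac1{p-1}}.
\]
The letter $\g$ denotes positive constants, not always the same, determined by $n,p,c_1,c_2$.

\begin{theorem}\label{main}
Let $u$ be a weak subsolution of \eqref{eq}, let $(x_0,t_0)\in\Omega_T$, and let $B_R=B_R(x_0)\Subset\Omega$. Suppose that
\begin{equation}\label{range}
M^{2-p}R^\beta\le t_0,\qquad\text{where}\quad M=\max_{0\le t\le t_0}\int_{B_R}u_+(x,t)\,dx .
\end{equation}
Then
\begin{enumerate}
\item[(i)] $\displaystyle u(x_0,t_0)\le\g\bigg\{\bigg(\frac1{R^{n+p}}\iint_{B_R\times(0,t_0)}u_+\,dx\,dt\bigg)^{\frac1{3-p}}+W^\mu_p(x_0,2R)\bigg\}$;
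\item[(ii)] $\displaystyle u(x_0,t_0)\le\g\bigg\{\frac M{R^n}+W^\mu_p(x_0,2R)\bigg\}$.
\end{enumerate}
\end{theorem}

Condition \eqref{range} holds for all $R\le R_0$, with $R_0>0$ uniform on compact subsets of $\Omega_T$. Thus Theorem~\ref{main} contains \cite[Theorem~1.1]{LS}, where the estimates hold almost everywhere, involve the whole interval $(0,T)$, and carry an extra term $R^2$. No radii are lost either. In \cite[Section~3.1]{LS} the radius $R_0$ is required to satisfy $B^{2-p}(2R_0)^\beta\le\min\{t_0,T-t_0\}$ with a number $B\ge\sup_t\int_{B_{R_0}}|u|\,dx$, and this implies \eqref{range} for $R\le R_0$.

We follow the Kilpel\"ainen--Mal\'y scheme \cite{KM} of raising the level of truncation while halving the radius. The test function in Lemma~\ref{energy} also goes back to \cite{KM}, and we use it and justify it essentially as in \cite[Lemma~2.1]{LSS2}. From \cite{LS} we take the idea of working on time intervals of length proportional to $\rho^\beta$.

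The simplification lies in the step from one scale to the next. After rescaling, a smoothed mass $E$ of $(u-K)_+$ satisfies, in integrated form,
\[
E'+\g^{-1}K^{\lambda}E^p\le\g K^{p-2}+\mu(B_1)
\]
with some $\lambda>0$. For large $K$ the damping is strong and the term $K^{p-2}$ is small, so $E$ becomes small up to the contribution of $\mu$. This is a local version of the familiar argument for extinction in finite time (see \cite[Chapter~VII]{DiB}). It allows us to iterate a single quantity, the maximum in time of the mass above the current level, with levels given by an explicit formula. The implicitly defined levels of \cite{LS}, the families of cut-off functions in time and their covering argument, the splitting of level sets, and the differentiation theorem for cylinders are no longer needed. The only embedding we use is the Sobolev inequality in a ball.

The boundedness criterion of \cite{LS} follows by applying (ii) to $u$, and to $-u$ with the zero measure.

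\begin{corollary}
If $\sup_{x\in\Omega}W^\mu_p(x,R)<\infty$ for some $R>0$, then every weak solution of \eqref{eq} is locally bounded in $\Omega_T$.
\end{corollary}

\begin{remark}
1. It is asked in \cite[Remark~1.3]{LS} whether the term $R^2$ is intrinsic to the problem. Theorem~\ref{main} shows that it is not. For stationary solutions of autonomous equations $t_0$ can be taken arbitrarily large, and (ii) becomes the Kilpel\"ainen--Mal\'y upper bound with the mean value of $u_+$.

2. For a signed measure $\mu$ the theorem applies with $\mu_+$ in place of $\mu$.
\end{remark}

Section~\ref{s2} contains the energy inequality, and Theorem~\ref{main} is proved in Section~\ref{s3}. In Section~\ref{s4} we deduce a bound for solutions in the whole space.

\section{Integral estimates of solutions}\label{s2}

Put
\[
\lambda=\tfrac12\min\{p-1,\,2-p,\,\beta/n\},\qquad q=\frac p{p-1-\lambda}.
\]
Then $p<q<\infty$ and $(1+\lambda)(p-1)\le(3-p)(p-1)\le1$. Moreover, $\lambda<\beta/n$ means that $\frac1q>\frac1p-\frac1n$, so we have the Sobolev inequality
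\begin{equation}\label{sobolev}
\|f\|_{L^q(B_1)}\le\g\|\nabla f\|_{L^p(B_1)},\qquad f\in W^{1,p}_0(B_1).
\end{equation}

Let $u$ be a weak subsolution, $l\in\R$ and $\delta,\rho>0$. Given a cylinder $Q=B_\rho(x_0)\times(t-\delta^{2-p}\rho^p,t)\Subset\Omega_T$, we pass to the unit cylinder $Q_1=B_1(0)\times(-1,0)$ by setting
\begin{equation}\label{scaling}
U(y,s)=\frac{u(x_0+\rho y,\ t+\delta^{2-p}\rho^ps)-l}{\delta}.
\end{equation}
Let $a$ be the field $(\rho/\delta)^{p-1}\A(x,t,u,\nabla u)$ written in the new variables, and let $\nu(S)=\delta^{1-p}\rho^{p-n}\mu(x_0+\rho S)$. In a neighbourhood of $\overline{Q_1}$ we have
\begin{equation}\label{scaled}
U_s-\dv a\le\nu,\qquad a\cdot\nabla U\ge c_1|\nabla U|^p,\qquad |a|\le c_2|\nabla U|^{p-1},
\end{equation}
the first inequality in the sense of distributions. Also $\nu(B_1)=(w(\rho)/\delta)^{p-1}$. As $p-1<1$, Young's inequality gives
\begin{equation}\label{nu}
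\nu(B_1)\le\eps+C(\eps,p)\,\frac{w(\rho)}\delta\qquad\text{for every }\eps>0.
\end{equation}

Fix $\xi\in C_0^\infty(B_1)$ with $0\le\xi\le1$, $|\nabla\xi|\le4$ and $\xi=1$ on $B_{1/2}$. For a parameter $K\ge1$ define
\[
v=\max\Big\{1,\frac UK\Big\},\qquad \psi=v^{1/q}-1,\qquad F(v)=\int_1^v(1-z^{-\lambda})\,dz,\qquad
E(s)=K\int_{B_1}F(v(y,s))\,\xi^p\,dy .
\]
The function $E$ is continuous. Since $(1-2^{-\lambda})(v-2)_+\le F(v)\le v-1$, it satisfies
\begin{equation}\label{Ebounds}
(1-2^{-\lambda})\int_{B_{1/2}}(U(y,s)-2K)_+\,dy\le E(s)\le\int_{B_1}U_+(y,s)\,dy .
\end{equation}
Until $K$ is fixed in Lemma~\ref{key}, all constants $\g$ are independent of it.

\begin{lemma}\label{energy}
For every $s\in[-1,0]$,
\begin{equation}\label{en}
E(0)+\frac{K^{p-1}}\g\int_s^0\!\!\int_{B_1}|\nabla(\psi\xi)|^p\,dy\,d\sigma
\le E(s)+\g K^{p-2}\iint_{Q_1}U_+\,dy\,d\sigma+\nu(B_1).
\end{equation}
\end{lemma}

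\begin{proof}
Let $\phi(z)=1-\max\{1,z/K\}^{-\lambda}$. Then $0\le\phi\le1$, $\phi(U)=1-v^{-\lambda}$ and $\int_K^U\phi(z)\,dz=KF(v)$. We claim that
\begin{equation}\label{tested}
E(0)-E(s)+\int_s^0\!\!\int_{B_1}a\cdot\nabla\big(\phi(U)\xi^p\big)\,dy\,d\sigma\le\nu(B_1).
\end{equation}
Mollification of \eqref{scaled} in space and time gives the pointwise inequality $\partial_sU_\eps-\dv a_\eps\le\nu_\eps$ on $\overline{Q_1}$. For small $\eps$ we have $\int\xi^p\nu_\eps\,dy\le\nu(B_1)$. Multiplying by $\phi(U_\eps)\xi^p$ and integrating, we obtain \eqref{tested} for $U_\eps$ and $a_\eps$. As $\eps\to0$, we have $U_\eps\to U$ in $C([-1,0];L^1(B_1))$, $a_\eps\to a$ in $L^{p/(p-1)}(Q_1)$, and $\nabla U_\eps\to\nabla U$ in $L^p(Q_1)$. The derivative $\phi'$ is bounded and continuous away from $K$, and $\nabla U=0$ a.e.\ on $\{U=K\}$. By dominated convergence, $\nabla(\phi(U_\eps)\xi^p)\to\nabla(\phi(U)\xi^p)$ in $L^p(Q_1)$ along a subsequence, and \eqref{tested} follows.

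Both $\nabla(\phi(U)\xi^p)$ and $\nabla(\psi\xi)$ vanish a.e.\ on $\{U\le K\}$. On $\{U>K\}$ we have $U=Kv$, so \eqref{scaled} and Young's inequality yield
\begin{align*}
K^{1-p}\,a\cdot\nabla\big(\phi(U)\xi^p\big)
&\ge\lambda c_1v^{-1-\lambda}|\nabla v|^p\xi^p-4pc_2|\nabla v|^{p-1}\xi^{p-1}\\
&\ge\tfrac12\lambda c_1v^{-1-\lambda}|\nabla v|^p\xi^p-\g v^{(1+\lambda)(p-1)}\\
&\ge\g^{-1}|\nabla(\psi\xi)|^p-\g v .
\end{align*}
The last line uses $|\nabla\psi|^p=q^{-p}v^{-1-\lambda}|\nabla v|^p$, $\psi^p\le v$ and $v^{(1+\lambda)(p-1)}\le v$. Since $v=U_+/K$ on this set, \eqref{en} follows from \eqref{tested}.
\end{proof}

The following consequence is needed only for estimate (i). It is a variant of the $L^1$ Harnack inequality for singular equations (cf.\ \cite[Chapter~VII]{DiB}).

\begin{lemma}\label{L1}
If $Q=B_\rho(x_0)\times(t-\delta^{2-p}\rho^p,t)\Subset\Omega_T$, then
\[
\frac1{\rho^n}\int_{B_{\rho/2}(x_0)}u_+(x,t)\,dx\le\g\bigg\{\delta+\frac{\delta^{p-2}}{\rho^{n+p}}\iint_Qu_+\,dx\,d\tau+w(\rho)\bigg\}.
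\]
\end{lemma}

\begin{proof}
Take $l=0$ and $K=1$, drop the gradient term in \eqref{en}, and integrate over $s\in(-1,0)$. By \eqref{Ebounds}, \eqref{nu} and the inequality $U_+\le2+(U-2)_+$,
\[
\int_{B_{1/2}}U_+(y,0)\,dy\le\g\bigg\{1+\iint_{Q_1}U_+\,dy\,ds+\frac{w(\rho)}\delta\bigg\}.
\]
Now multiply by $\delta$ and return to the original variables.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s3}

\subsection{Construction of the sequences $(l_j)$ and $(\delta_j)$}

Let $(x_0,t_0)\in\Omega_T$ and $B_R(x_0)\Subset\Omega$. For the moment we do not assume \eqref{range}. Put
\[
m(R)=\max_{t_0/2\le t\le t_0}\int_{B_R(x_0)}u_+(x,t)\,dx,
\]
and define $\rho_0\in(0,R)$ by
\begin{equation}\label{rho0}
\rho_0^{-\beta}=\frac2{1-2^{-\beta}}\bigg(R^{-\beta}+\frac{m(R)^{2-p}}{t_0}\bigg).
\end{equation}
For $j\ge0$ let $\rho_j=2^{-j}\rho_0$, $\tau_j=2^{-j\beta}t_0/2$ and $I_j=[t_0-\tau_j,t_0]$. Starting from $l_0=0$, set
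\[
\delta_j=\max_{t\in I_j}\frac1{\rho_j^n}\int_{B_{\rho_j}(x_0)}(u(x,t)-l_j)_+\,dx,\qquad l_{j+1}=l_j+2K\delta_j .
\]
Since $l_j\ge0$, we have $\delta_j\le m(R)\rho_j^{-n}$. Hence, by \eqref{rho0},
$\delta_j^{2-p}\rho_j^p\le m(R)^{2-p}\rho_j^\beta\le\tau_j-\tau_{j+1}$. In other words,
\begin{equation}\label{nested}
[t-\delta_j^{2-p}\rho_j^p,\ t]\subset I_j\qquad\text{for all }t\in I_{j+1}.
\end{equation}

\subsection{Main lemma}

\begin{lemma}\label{key}
There is $K\ge1$, depending only on $n,p,c_1,c_2$, such that
\begin{equation}\label{recursion}
\delta_{j+1}\le\tfrac12\delta_j+\g w(\rho_j)\qquad\text{for all }j\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
If $\delta_j=0$, then $\delta_{j+1}=0$. Otherwise choose $t\in I_{j+1}$ at which the maximum defining $\delta_{j+1}$ is attained, and define $U$ by \eqref{scaling} with $l=l_j$, $\delta=\delta_j$, $\rho=\rho_j$. By \eqref{nested} and the definitions of $\delta_j$ and $\delta_{j+1}$,
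\begin{equation}\label{mass}
\max_{-1\le s\le0}\int_{B_1}U_+(y,s)\,dy\le1,\qquad
\frac{\delta_{j+1}}{\delta_j}=2^n\int_{B_{1/2}}(U(y,0)-2K)_+\,dy\le\g E(0).
\end{equation}

The convexity of $z\mapsto z^q$ gives $F(v)\le v-1\le q\,\psi\,v^{1-1/q}$. We apply H\"older's inequality, the first bound in \eqref{mass}, and \eqref{sobolev}. For a.e.\ $s$ this gives
\[
E(s)\le qK\,\|\psi\xi\|_{L^q(B_1)}\bigg(\int_{B_1}\frac{U_+}K\,dy\bigg)^{1-\frac1q}
\le\g K^{1/q}\,\|\nabla(\psi\xi)\|_{L^p(B_1)} .
\]
Since $p/q=p-1-\lambda$, Lemma~\ref{energy} now implies
\begin{equation}\label{ode}
E(0)+\frac{K^\lambda}\g\int_s^0E(\sigma)^p\,d\sigma\le E(s)+\g K^{p-2}+\nu(B_1),\qquad -1\le s\le0 .
\end{equation}

We use \eqref{ode} twice. First take $s=-1$. As $E(-1)\le1$, we obtain
\[
\min_{[-1,0]}E\le\bigg(\int_{-1}^0E^p\,d\sigma\bigg)^{1/p}\le\g K^{-\lambda/p}\big(1+\nu(B_1)\big).
\]
Then take for $s$ a point where this minimum is attained. Since $\lambda/p<2-p$, it follows from \eqref{mass} and \eqref{ode} that
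\[
\frac{\delta_{j+1}}{\delta_j}\le\g E(0)\le\g_0K^{-\lambda/p}+\g_0\,\nu(B_1),
\]
where $\g_0\ge1$ depends only on $n,p,c_1,c_2$. Choosing $K=(4\g_0)^{p/\lambda}$ and using \eqref{nu} with $\eps=1/(4\g_0)$, we arrive at \eqref{recursion}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
We may assume that $W^\mu_p(x_0,2R)<\infty$. Since $w(\rho)\le\g w(r)$ for $\rho\le r\le2\rho$, both $w(R)$ and $\sum_{j\ge0}w(\rho_j)$ are at most $\g W^\mu_p(x_0,2R)$. Summing \eqref{recursion} over $0\le j<J$ and letting $J\to\infty$, we get
\[
\lim_{j\to\infty}l_j=2K\sum_{j\ge0}\delta_j\le\g\big\{\delta_0+W^\mu_p(x_0,2R)\big\}.
\]
In particular, $\delta_j\to0$. As $t_0\in I_j$, for $\rho_{j+1}<\rho\le\rho_j$ the mean value of $u(\cdot,t_0)$ over $B_\rho(x_0)$ is at most $l_j+\g\delta_j$. Thus $u(x_0,t_0)\le\lim l_j$ by \eqref{value}. Recalling that $\delta_0\le m(R)\rho_0^{-n}$, we have proved that
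\begin{equation}\label{general}
u(x_0,t_0)\le\g\bigg\{m(R)\bigg(R^{-\beta}+\frac{m(R)^{2-p}}{t_0}\bigg)^{n/\beta}+W^\mu_p(x_0,2R)\bigg\}
\end{equation}
whenever $B_R(x_0)\Subset\Omega$.

Now assume \eqref{range}. Since $m(r)\le M$ for $r\le R$, estimate \eqref{general} with $r$ in place of $R$ gives
\begin{equation}\label{small}
u(x_0,t_0)\le\g\big\{r^{-n}m(r)+W^\mu_p(x_0,2r)\big\},\qquad 0<r\le R .
\end{equation}
The case $r=R$ proves (ii).

To prove (i), define $N\ge0$ by $N^{3-p}=R^{-n-p}\iint_{B_R\times(0,t_0)}u_+\,dx\,dt$. If $N=0$, then $M=0$ and (ii) applies, so let $N>0$. From $N^{3-p}\le t_0MR^{-n-p}$ and \eqref{range} we obtain
\[
\big(N^{2-p}R^p\big)^{3-p}\le t_0^{2-p}M^{2-p}R^\beta\le t_0^{3-p}.
\]
Hence $\delta=4^{-1/(2-p)}N$ satisfies $\delta^{2-p}R^p\le t_0/4$. Lemma~\ref{L1} therefore applies with $\rho=R$ at every $t\in[t_0/2,t_0]$, and its cylinder lies in $B_R\times(0,t_0)$. It gives
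\[
R^{-n}m(R/2)\le\g\big\{\delta+\delta^{p-2}N^{3-p}+w(R)\big\}\le\g\big\{N+W^\mu_p(x_0,2R)\big\}.
\]
Inserting this into \eqref{small} with $r=R/2$ proves (i).
\end{proof}

\section{Example of application}\label{s4}

Estimate \eqref{general} places no restriction on the size of $R$, so it applies to subsolutions of finite mass in the whole space. For $\mu=0$ the result is the usual $L^1$--$L^\infty$ smoothing estimate (cf.\ \cite{DiB}).

\begin{proposition}
Let $u$ be a weak subsolution of \eqref{eq} in $\R^n\times(0,T)$ with $M_0=\sup_{0<t<T}\int_{\R^n}u_+\,dx<\infty$. Then, for all $x\in\R^n$ and $0<t<T$,
\[
u(x,t)\le\g\big\{M_0^{p/\beta}\,t^{-n/\beta}+W^\mu_p(x,\infty)\big\}.
\]
\end{proposition}

\begin{proof}
Use $m(R)\le M_0$ in \eqref{general}, let $R\to\infty$, and note that $1+n(2-p)/\beta=p/\beta$.
\end{proof}

\end{document}
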